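\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\dd{\hbox{-}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}
\newcommand{\ta}{\textup{tree-}\alpha}
\newcommand{\cL}{\mathcal{L}}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent(\thetbox) \emph{#1}\par\medskip}

\title[Three-path-configurations: a short proof]{Tree independence number and
three-path-configurations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is \emph{3PC-free} if it has no induced theta, pyramid or generalized
prism. Chudnovsky, Hajebi, Lokshtanov and Spirkl showed that $n$-vertex 3PC-free
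graphs have tree independence number $O((\log n)^2)$, and this was recently
improved to $O(\log n)$ by an argument that builds on their structural theorems.
We give a short proof, from first principles, of the bound
$780\lceil\log n\rceil+5$. It needs only the exclusion of those thetas, pyramids
and prisms whose three paths all have length at least two. The main step is a
direct argument giving a balanced separator dominated by thirteen vertices.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite, without loops or parallel edges, and $\log$ means $\log_2$.
We identify a set of vertices with the subgraph it induces, and connected sets
are non-empty. For a graph $G$ and $X\subseteq V(G)$, let $N_G^r[X]$ be the set
of vertices at distance at most $r$ from $X$. We write $N_G[X]=N^1_G[X]$ and
$N_G(X)=N_G[X]\setminus X$, dropping the subscript if the graph is clear. Two
sets are \emph{anticomplete} if they are disjoint and no edge joins them. A set
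$X$ \emph{separates} $A$ from $B$ if every connected set meeting both $A$ and
$B$ meets $X$. Paths are always induced. The \emph{length} of a path $P$ is its
number of edges, and $P^*$ denotes $P$ without its ends.

A \emph{tree decomposition} of $G$ assigns a \emph{bag} $\chi(t)\subseteq V(G)$
to each node $t$ of a tree, so that both ends of each edge lie in a common bag,
and the nodes whose bags contain any given vertex form a non-empty subtree. Let
$\alpha(X)$, the \emph{stability number} of $X$, be the largest size of a stable
subset of $X$. The \emph{tree independence number} $\ta(G)$ is the minimum of
$\max_t\alpha(\chi(t))$ over all tree decompositions of $G$. This parameter is
due to Yolov \cite{yolov} and, independently, to Dallard, Milani\v{c} and
\v{S}torgel \cite{dms2}. Unlike treewidth it can be small in dense graphs, and
it still controls the complexity of \textsc{Maximum Weight Independent Set}.

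A \emph{three-path-configuration} (\emph{3PC}) is a graph formed by three
internally disjoint paths, any two of which together induce a cycle of length at
least four. In a \emph{theta} the paths join two non-adjacent vertices, in a
\emph{pyramid} they join a vertex to the three vertices of a triangle, and in a
\emph{generalized prism} they match up the vertices of two triangles (which may
share a vertex; if they do not, it is a \emph{prism}). A graph with no induced
3PC is \emph{3PC-free}. Such graphs have logarithmic treewidth when their clique
number is bounded \cite{tw3}. For arbitrary clique number, the main theorem of
\cite{ta2} reads:

\begin{theorem}[Chudnovsky, Hajebi, Lokshtanov, Spirkl \cite{ta2}]\label{thm:old}
For some constant $c$, every 3PC-free graph $G$ with $n>1$ vertices satisfies
$\ta(G)\le c(\log n)^2$.
\end{theorem}

Chudnovsky, Codsi, E~S, Lokshtanov and Maier \cite{ta8} improved the bound to
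$O(\log n)$, which is the right order by a construction of Sintiari and
Trotignon \cite{wheels}. Their deduction is brief, but it takes as input the two
structural theorems of \cite{ta2} and two lemmas of Hajebi and Spirkl \cite{hs}.

We give a proof that uses no outside result. Call a 3PC \emph{long} if each of
its three paths has length at least two, and let $\cL$ be the class of graphs
with no induced long 3PC. This class is closed under taking induced subgraphs
and properly contains the class of 3PC-free graphs.

\begin{theorem}\label{thm:main}
Every graph $G\in\cL$ with $n\ge1$ vertices satisfies
$\ta(G)\le 780\lceil\log n\rceil+5$.
\end{theorem}

For $n>1$ the bound is at most $1565\log n$. Hence Theorem~\ref{thm:main}
implies Theorem~\ref{thm:old}, with $c=1565$, as well as the theorem of
\cite{ta8}.

\subsection{Proof outline and organization}
We keep the three-step plan of \cite{ta2}. The excluded subgraphs enter through
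a single elementary lemma, proved in Section~\ref{sec:structure} and applied
twice.

The first step, in Section~\ref{sec:dom}, is to find a balanced separator
dominated by boundedly many vertices. Most of the saving is here. The proof in
\cite{ta2}, on which \cite{ta8} also relies, uses a cutset theorem for wheels, a
Ramsey-type theorem on connected subgraphs, an analysis of ``alignments'', and
the theorem on ``amicable'' classes from \cite{tw15}. An independent proof by
Gartland is mentioned in \cite{ta2}. Czy\.zewska, Masa\v{r}\'ik, Pilipczuk,
Reinald and Rz\k{a}\.zewski \cite{ep} obtain such separators for wider classes,
including $\cL$, in their work on the induced Erd\H{o}s--P\'osa property. Our
starting point is the path argument of Gy\'arf\'as \cite{gyarfas}, as in
\cite{tw15,ta6,cgkm}. We then take the longest initial and final segments of the
path whose neighborhoods can each be cut off from the bulk of the weight using
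six vertices. A single vertex attached between the two segments already yields a
long 3PC.

The second step, in Section~\ref{sec:pair}, is to separate any two non-adjacent
vertices by a set of stability number $O(\log n)$. The ideas are those of
\cite[Section~4]{ta2}: bound the stability number of a common neighborhood, then
halve the region between the two sides. We shorten the argument by working with
distances in place of ``cooperative subgraphs'' and minimal separators.

The third step, in Section~\ref{sec:stable}, combines the first two. In
\cite{ta2} this is an iteration with logarithmically many rounds and seven
invariants. In \cite{ta8} it is done by the method of \cite{hs}, which rests on a
packing-versus-hitting lemma for families of small sets in graphs with no large
induced biclique. Our argument is a variant of that method, applied to single
vertices instead of sets. The troublesome vertices then form a clique, which we
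delete, and no such lemma is needed.

Section~\ref{sec:end} turns balanced separators into a tree decomposition in the
usual way, and Section~\ref{sec:alg} records an algorithmic corollary.

\section{A structural lemma}\label{sec:structure}

The next lemma is a form of the well-known description of minimal connected
subgraphs attached to three vertices; see \cite{acdv}, and \cite[Section~6]{ep}
for a related use.

\begin{lemma}\label{lem:triple}
Let $T$ be a stable set of size three in a graph $G$, and let
$F_1,F_2\subseteq V(G)\setminus T$ be connected and anticomplete to each other.
If every vertex of $T$ has exactly one neighbor in $F_1$ and exactly one
neighbor in $F_2$, then $G\notin\cL$.
\end{lemma}

\begin{proof}
Write $T=\{x,y,z\}$ and let $F\in\{F_1,F_2\}$. We find an induced subgraph of
$F\cup T$ consisting of a \emph{center}, which is a vertex or a triangle of $F$,
and three paths of positive length from the center to $x,y,z$. The paths are
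disjoint, except that they share the center if it is a vertex.

Let $Q$ be a path from $x$ to $y$ with $Q^*\subseteq F$. Let $R$ be a shortest
path in $F\cup\{z\}$ from $z$ to a vertex $u$ with a neighbor in $Q^*$; possibly
$u=z$. The unique neighbors of $x$ and $y$ in $F$ lie in $Q^*$. So $R$ is
disjoint from $Q$, and every edge between them joins $u$ to $Q^*$. Let $q$ and
$q'$ be the first and last neighbors of $u$ along $Q$. If $q=q'$, take $Q\cup R$
with center $q$. Otherwise $u$ has two neighbors in $F$, so $u\ne z$. If $q,q'$
are adjacent, take $Q\cup R$ with center $\{q,q',u\}$. If they are not, delete
from $Q\cup R$ the vertices of $Q$ strictly between $q$ and $q'$, and take center
$u$.

The subgraphs found for $F_1$ and $F_2$ together induce a theta, a pyramid or a
prism, each of whose paths has a vertex of $T$ in its interior. This is a long
3PC.
\end{proof}

\section{Dominated balanced separators}\label{sec:dom}

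A \emph{weight function} on $G$ is a map $w:V(G)\to[0,1]$ of total weight at
most one; so its restriction to an induced subgraph is again a weight function.
Given $w$, a set is \emph{heavy} if it is connected and has weight more than
$\frac12$. Note that \emph{every two heavy sets intersect}. A
\emph{$w$-balanced separator} is a set that meets every heavy set. We say that
$X$ \emph{guards} $S$ if every heavy set that meets $S$ also meets $X$.

\begin{theorem}\label{thm:dom}
For every $G\in\cL$ and every weight function $w$ on $G$, there is
$Y\subseteq V(G)$ with $|Y|\le13$ such that $N[Y]$ is a $w$-balanced separator.
\end{theorem}

\begin{proof}
Assume that no such $Y$ exists. All heavy sets lie in one component, so we may
take $G$ to be connected. Choose a non-empty path $P=p_1\dd\cdots\dd p_k$ and a
heavy component $D$ of $G\setminus N[P]$ with $|D|$ minimum and, subject to this,
with $k$ minimum. (By our assumption, any one-vertex path is a candidate.) Then
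$\emptyset\ne N(D)\subseteq N(P)$.

Some $a\in N(D)$ has $p_1$ as its only neighbor in $P$. Otherwise $k>1$ and $D$
is a component of $G\setminus N[P\setminus\{p_1\}]$, against the choice of $k$.

\sta{\label{st:boundary}Every heavy set meets $N(D)\cup N[a]$.}

A heavy set avoiding $N(D)\cup N[a]$ meets $D$, and therefore lies in
$D\setminus N[a]$. So it is contained in a component of $G\setminus N[P']$,
where $P'$ is the path $a\dd p_1\dd\cdots\dd p_k$. This component is heavy and is
a subset of $D\setminus N[a]$. As $a$ has a neighbor in $D$, this contradicts the
minimality of $|D|$. Hence \eqref{st:boundary} holds.

\medskip

Write $P_{\le i}=\{p_h: 1\le h\le i\}$ and $P_{\ge j}=\{p_h: j\le h\le k\}$. Call
$U\subseteq P$ \emph{cheap} if $N[Y]$ guards $N[U]$ for some $Y\subseteq V(G)$
with $|Y|\le6$. The empty set is cheap.

\sta{\label{st:middle}There is a vertex $x\in N(D)\setminus N[a]$, with first and
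last neighbors $p_l$ and $p_r$ in $P$, such that neither $P_{\le l}$ nor
$P_{\ge r}$ is cheap.}

Take $i\in\{0,\dots,k\}$ maximum and $j\in\{1,\dots,k+1\}$ minimum such that
$P_{\le i}$ and $P_{\ge j}$ are cheap, as witnessed by $Y_1$ and $Y_2$. Since
$|Y_1\cup Y_2\cup\{a\}|\le13$, some heavy set avoids
$N[Y_1]\cup N[Y_2]\cup N[a]$. It therefore avoids $N[P_{\le i}]$ and
$N[P_{\ge j}]$, and by \eqref{st:boundary} it contains a vertex
$x\in N(D)\setminus N[a]$. For this vertex $i<l\le r<j$, and \eqref{st:middle}
follows from the choice of $i$ and $j$.

\medskip

Let $Q$ be a path from $x$ to $a$ with $Q^*\subseteq D$, and let $d$ be the
neighbor of $x$ in $Q$. Since $x\notin N[a]$, we have $d\in D$. Put
\[
F_1=\{x,p_l,p_r\}\qquad\text{and}\qquad T=\{d,p_{l-1},p_{r+1}\},
\]
omitting $p_{l-1}$ if $l=1$ and $p_{r+1}$ if $r=k$. As $|F_1\cup T|\le6$, by
\eqref{st:middle} there are heavy sets $B_1,B_2$ avoiding $N[F_1\cup T]$ that
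meet $N[P_{\le l}]$ and $N[P_{\ge r}]$, respectively. They intersect, so
$B=B_1\cup B_2$ is connected. Because $B$ avoids $N[F_1\cup T]$, it in fact meets
$N[P_{\le l-2}]$ and $N[P_{\ge r+2}]$. In particular $l\ge3$ and $r\le k-2$, and
nothing was omitted from $T$. Since $a$ is adjacent to $p_1$, the set
\[
F_2=B\cup P_{\le l-2}\cup P_{\ge r+2}\cup(Q\setminus\{x,d\})
\]
is connected, and clearly so is $F_1$.

Recall that $B$ is anticomplete to $F_1\cup T$, that $ap_1$ is the only edge
between $Q\setminus\{x\}$ and $P$, and that $x$ has no neighbor in
$P_{\le l-1}\cup P_{\ge r+1}$. Thus $T$ is stable and disjoint from
$F_1\cup F_2$, and $F_1$ is anticomplete to $F_2$. Moreover, the only neighbors
of $p_{l-1}$, $p_{r+1}$ and $d$ in $F_1$ are $p_l$, $p_r$ and $x$, respectively.
Their only neighbors in $F_2$ are $p_{l-2}$, $p_{r+2}$ and the vertex following
$d$ on $Q$, respectively. By Lemma~\ref{lem:triple}, $G\notin\cL$, a
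contradiction.
\end{proof}

\section{Separating two vertices}\label{sec:pair}

The second ingredient is a version of \cite[Theorem~1.3]{ta2} for the class $\cL$.

\begin{theorem}\label{thm:pair}
Let $k\ge0$ be an integer, let $G\in\cL$ have at most $2^k$ vertices, and let
$u,v$ be distinct non-adjacent vertices of $G$. Then some
$X\subseteq V(G)\setminus\{u,v\}$ with $\alpha(X)\le12k$ separates $u$ from $v$.
\end{theorem}

We first show that two distant connected sets can be pushed further apart at
constant cost.

\begin{lemma}\label{lem:slice}
Let $G\in\cL$ and let $A,B\subseteq V(G)$ be connected with $\dist(A,B)\ge4$.
Then $Z=N^2[A]\cap N^2[B]$ is disjoint from $N[A]\cup N[B]$, we have
$\dist_{G\setminus Z}(A,B)\ge5$, and $\alpha(Z)\le6$.
\end{lemma}

\begin{proof}
Every vertex of $Z$ is at distance exactly two from both $A$ and $B$, and $Z$
contains the middle vertex of every path of length four from $A$ to $B$. This
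gives the first two assertions. For the third we use a counting fact.

\sta{\label{st:count}Let $m\ge2$, and let $I,U$ be disjoint sets such that
$|I|>\binom m2$ and every vertex of $I$ has a neighbor in $U$. Then for some
$U'\subseteq U$, at least $m$ vertices of $I$ have exactly one neighbor in $U'$.}

Take a counterexample with $U$ minimal. Each vertex of $U$ has at most $m-1$
neighbors in $I$, and at most $m-1$ vertices of $I$ have exactly one neighbor in
$U$. By minimality each vertex of $U$ is the only neighbor in $U$ of some vertex
of $I$, so $|U|\le m-1$. Counting the edges between $I$ and $U$ gives
$2|I|-(m-1)\le(m-1)^2$, that is, $|I|\le\binom m2$. Hence \eqref{st:count} holds.

\medskip

Suppose that $Z$ contains a stable set of size seven. By \eqref{st:count} with
$m=4$, there is $U_1\subseteq N(A)$ in which four of its vertices have exactly
one neighbor each. By \eqref{st:count} with $m=3$, there is $U_2\subseteq N(B)$
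in which three of these four have exactly one neighbor each. These three
vertices, with $F_1=A\cup U_1$ and $F_2=B\cup U_2$, contradict
Lemma~\ref{lem:triple}.
\end{proof}

For connected sets $A,B$ at distance at least four, let
$\gap_G(A,B)=C\setminus N[B]$, where $C$ is the component of $G\setminus N[A]$
containing $N[B]$.

\begin{lemma}\label{lem:halve}
Let $k\ge0$ be an integer, let $G\in\cL$, and let $A,B\subseteq V(G)$ be
connected with $\dist(A,B)\ge4$ and $|\gap_G(A,B)|<2^k$. Then some
$X\subseteq V(G)\setminus(N[A]\cup N[B])$ with $\alpha(X)\le12k$ separates $A$
from $B$.
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=0$, then $N[B]$ is a component of
$G\setminus N[A]$ that is anticomplete to $N[A]$. So it is a component of $G$,
and we take $X=\emptyset$.

Let $k\ge1$. Delete the set given by Lemma~\ref{lem:slice} for $A$ and $B$. In
what remains, $A$ and $N[B]$ are at distance at least four; delete the set given
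by Lemma~\ref{lem:slice} for this pair too. Altogether we have deleted a set $Z$,
disjoint from $N[A]\cup N[B]$, with $\alpha(Z)\le12$, and in $H=G\setminus Z$ we
have $\dist_H(A,B)\ge6$. From now on neighborhoods are taken in $H$.

Let $A'=N^2[A]$. Let $B'$ and $C$ be the components containing $N[B]$ of
$H\setminus N^3[A]$ and of $H\setminus N[A]$, respectively. Each of $(A',B)$ and
$(A,B')$ is a pair of connected sets at distance at least four in $H$, and
$N[B]\subseteq B'\subseteq N[B']\subseteq C$. Therefore
\[
\gap_H(A',B)=B'\setminus N[B]\qquad\text{and}\qquad
\gap_H(A,B')=C\setminus N[B']
\]
are disjoint subsets of $C\setminus N[B]\subseteq\gap_G(A,B)$. One of them has
fewer than $2^{k-1}$ vertices. Induction, applied to the corresponding pair in
$H$, gives a set $X'$ with $\alpha(X')\le12(k-1)$. Since $A\subseteq A'$ and
$B\subseteq B'$, in either case $X'$ avoids $N[A]\cup N[B]$ and separates $A$
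from $B$ in $H$. Take $X=X'\cup Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Add a vertex $u'$ adjacent only to $u$, and a vertex $v'$ adjacent only to $v$.
The new graph is in $\cL$, because a 3PC has minimum degree at least two. The
sets $\{u'\}$ and $\{v'\}$ are at distance at least four, and their gap lies in
$V(G)\setminus\{u,v\}$. Apply Lemma~\ref{lem:halve} to them.
\end{proof}

\section{Balanced separators of small stability number}\label{sec:stable}

We now combine Theorems~\ref{thm:dom} and~\ref{thm:pair}.

\begin{theorem}\label{thm:stable}
Let $k\ge0$ be an integer, let $G\in\cL$ have at most $2^k$ vertices, and let $w$
be a weight function on $G$. Then $G$ has a $w$-balanced separator $X$ with
$\alpha(X)\le156k+1$.
\end{theorem}

\begin{proof}
Let $K$ be the set of vertices $v$ such that no set of stability number at most
$12k$ guards $N[v]$.

\sta{\label{st:clique}$K$ is a clique.}

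Otherwise, let $u,v\in K$ be distinct and non-adjacent, and let $S$ be the set
separating them given by Theorem~\ref{thm:pair}. As $S$ guards neither $N[u]$ nor
$N[v]$, there are heavy sets $B_u,B_v$ avoiding $S$ that meet $N[u]$ and $N[v]$,
respectively. They intersect, so $B_u\cup B_v\cup\{u,v\}$ is connected and avoids
$S$, a contradiction. Hence \eqref{st:clique} holds.

\medskip

By Theorem~\ref{thm:dom} applied to $G\setminus K$, there is
$Y\subseteq V(G)\setminus K$ with $|Y|\le13$ such that every heavy set avoiding
$K$ meets $N[Y]$. For each $y\in Y$, let $X_y$ be a set with $\alpha(X_y)\le12k$
that guards $N[y]$. Then $X=K\cup\bigcup_{y\in Y}X_y$ meets every heavy set, and
$\alpha(X)\le1+13\cdot12k$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:end}

What is left is the standard recursion on balanced separators; compare
\cite{dfgkm} and \cite[Lemma~7.1]{ta2}.

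\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s=156\lceil\log n\rceil+1$. The theorem is the case $H=G$, $Z=\emptyset$ of
the next statement, which we prove by induction on $|V(H)|$.

\sta{\label{st:rec}For every induced subgraph $H$ of $G$ and every
$Z\subseteq V(H)$ with $\alpha(Z)\le4s$, there is a tree decomposition of $H$ in
which every bag has stability number at most $5s$ and some bag contains $Z$.}

If $\alpha(H)\le4s$, one bag suffices. Otherwise, add vertices to $Z$ one at a
time until $\alpha(Z)=4s$, and let $I\subseteq Z$ be stable with $|I|=4s$. Give
weight $\frac1{4s}$ to the vertices of $I$ and weight zero to all others. By
Theorem~\ref{thm:stable}, there is $X\subseteq V(H)$ with $\alpha(X)\le s$ such
that every component of $H\setminus X$ contains at most $2s$ vertices of $I$.

Let $C$ be such a component. The set $I\setminus(C\cup X)$ has at least $s$
vertices and is anticomplete to $C$. Consequently $C\cup X\ne V(H)$ and
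$\alpha(Z\cap C)\le3s$, so $Z_C=(Z\cap C)\cup X$ has stability number at most
$4s$. Induction gives a tree decomposition of $C\cup X$ as in \eqref{st:rec},
with a node $t_C$ whose bag contains $Z_C$. Take the disjoint union of these
decompositions over all $C$, and add a node with bag $Z\cup X$ adjacent to every
$t_C$. This is a tree decomposition of $H$, and $\alpha(Z\cup X)\le5s$. Hence
\eqref{st:rec} holds.
\end{proof}

\section{An algorithmic consequence}\label{sec:alg}

Given an $n$-vertex graph $G$ and an integer $k\ge\ta(G)$, the algorithm of
\cite{dfgkm} finds, in time $2^{O(k^2)}n^{O(k)}$, a tree decomposition whose bags
have stability number at most $8k$. From such a decomposition, a stable set of
maximum weight can be computed in time $n^{O(k)}$ \cite{dms2}.
Theorem~\ref{thm:main} therefore has the following consequence, which for
3PC-free graphs also follows from \cite{ta8}.

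\begin{corollary}
\textsc{Maximum Weight Independent Set} can be solved in time $n^{O(\log n)}$ on
$n$-vertex graphs in $\cL$.
\end{corollary}

\end{document}
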